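\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\hb}[1]{\overline{\hat{#1}}}
\title{Self-gravitating antisymmetric tensor matter fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Avdeev-Chizhov theory, in its $\lambda\vp^4$ form, is studied with a dynamical metric. We derive its energy-momentum tensor and prove that it is conserved. It contains a term with second derivatives that is missing from the earlier expression. We then show that the Cauchy problem for the coupled Einstein, Maxwell and tensor equations is well posed if and only if the quartic coupling vanishes. For any nonzero coupling there are exact solutions whose data tend to the flat vacuum with all derivatives, while their scalar curvature becomes arbitrarily large in an arbitrarily short time. This happens in every Gevrey class of index larger than $3$, and the index is sharp.
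\end{abstract}

\section{Introduction}

Avdeev and Chizhov \cite{AC} proposed a gauge model in which an antisymmetric tensor is a matter field. Lemes, Renan and Sorella \cite{LRS} rewrote it as a $\lambda\vp^4$ theory for a complex self-dual field. Silva and Landim \cite{SL} carried this form to curved space-time, added the Einstein action and proposed an energy-momentum tensor. More recently, Shapiro \cite{Sh} studied the Weyl invariant action in a background metric, and Thierry-Mieg and Jarvis treated conformal invariance \cite{TJ} and a first order formulation \cite{JT} in flat space. The free equations are known to have solutions that grow linearly in time \cite{AC2,We}. We know of no earlier study of the Cauchy problem with dynamical gravity.

In this work we solve that problem for the action of \cite{SL}. We first correct the energy-momentum tensor, since the one given in \cite{SL} is not conserved and so cannot be the source of the Einstein equations. With $q$ the quartic coupling, we then prove the following.
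\begin{itemize}
\item In a fixed metric and gauge field, the tensor equation is well posed and causal for every $q$ (Proposition 1).
\item With dynamical gravity it is well posed for $q=0$ (Theorem 1) and ill posed for every $q\ne0$ (Theorem 3). Waves of wave number $n$ grow at a rate proportional to $n^{1/3}$, and we follow them in the full nonlinear equations.
\item For every $q$, small data of Gevrey class $3$ have a development on a uniform time interval (Theorem 2). Hence the exponent $1/3$ is sharp.
\end{itemize}

The mechanism is a loop with three steps. In a background $\vp$, a gravitational wave resonantly excites a wave of $\vp$, as in the Gertsenshtein effect \cite{Ge}. The quartic term turns this into a wave of the second derivatives of $\vp$. The new term of the energy-momentum tensor feeds that wave back into the metric. One derivative is lost around the loop. This differs from the loss of hyperbolicity of self-interacting vector and form fields \cite{CR,RU}, where an effective metric changes signature at a finite amplitude. Here the light cones do not change, and arbitrarily small amplitudes suffice.

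\section{Complex self-dual fields and hyperbolic operators}

This section collects the identities that we need. The signature is $(-+++)$ and a bar denotes complex conjugation. For two-forms we put
\[
X\cdot Y=\tfrac12X_{\mu\nu}Y^{\mu\nu},\qquad
\tilde X_{\mu\nu}=\tfrac12\epsilon_{\mu\nu\rho\sigma}X^{\rho\sigma},\qquad
X^\pm=\tfrac12(X\pm i\tilde X).
\]
We call $X$ self-dual if $X=X^+$. Conjugation exchanges the two dualities. A self-dual form is determined by its pull-back to a spacelike hypersurface, and this pull-back is arbitrary.

The product formula for two $\epsilon$ tensors gives
\begin{equation}
X_{\mu\rho}Y_\nu{}^\rho-\tilde Y_{\mu\rho}\tilde X_\nu{}^\rho=g_{\mu\nu}\,X\cdot Y. \label{alg}
\end{equation}
If $X$ and $Y$ have the same duality, the symmetric part of $X_{\mu\rho}Y_\nu{}^\rho$ is therefore $\frac12g_{\mu\nu}X\cdot Y$. If they have opposite dualities, $X_{\mu\rho}Y_\nu{}^\rho$ is symmetric and traceless. Since $\nabla_\sigma Y$ has the duality of $Y$, in the latter case
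\begin{equation}
\nabla^\mu(X_{\mu\rho}Y_\nu{}^\rho)=(\nabla^\mu X_{\mu\rho})Y_\nu{}^\rho+X_\nu{}^\rho\,\nabla^\mu Y_{\mu\rho}. \label{div}
\end{equation}

Let $D=\nabla-iA$, $F=dA$ and $d_A=d-iA\wedge$. For a charged two-form $X$ and a charged one-form $v$ with $G=d_Av$, commuting derivatives gives
\begin{equation}
D^\nu D^\mu X_{\mu\nu}=iF\cdot X,\qquad
D^\mu(G^+-G^-)_{\mu\nu}=-\tilde F_{\nu\rho}v^\rho. \label{comm}
\end{equation}
The Riemann tensor drops out of both by its symmetries.

Now consider, for a self-dual $X$ and a scalar $f$, the operators
\begin{equation}
(X,f)\mapsto D^\mu X_{\mu\nu}+D_\nu f,\qquad v\mapsto\big((d_Av)^-,\,D^\mu v_\mu\big). \label{ops}
\end{equation}
The auxiliary scalar is the device used in hyperbolic divergence cleaning \cite{Mu}. In an orthonormal frame $e_a$ we have $X_{ij}=\pm i\epsilon_{ijk}X_{0k}$. Put $(y_0,\mathbf y)=(f,X_{0i})$ or $(v_0,v_i)$. Up to a constant factor in each row, both operators have the principal part
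\[
\big(e_0y_0-\mathrm{div}\,\mathbf y,\ \ e_0\mathbf y-\mathrm{grad}\,y_0\pm i\,\mathrm{curl}\,\mathbf y\big),
\]
where the spatial derivatives are taken along the $e_i$. The matrices multiplying the $e_i$ are Hermitian, and their contraction with a vector $\mathbf k$ squares to $|\mathbf k|^2$. Hence both operators are symmetric hyperbolic, and their characteristic cone is the light cone.

\section{The $\lambda\vp^4$ equations in a curved space-time}

Here we derive the field equations and treat the case of a fixed background. Let $\vp=T+i\tilde T$ with $T$ real, and put
\[
v_\nu=D^\mu\vp_{\mu\nu},\qquad U=\frac q8|\vp\cdot\vp|^2 .
\]
By (\ref{alg}), $U$ equals $\frac q8\bar\vp^{\mu\nu}\vp_{\nu\rho}\bar\vp^{\rho\sigma}\vp_{\sigma\mu}$. With $A$ normalized so that $\vp$ has unit charge, the bosonic action of \cite{SL} is
\begin{equation}
S=\int\!\sqrt{-g}\,d^4x\Big(\frac R{2\kappa}-\frac1{4h^2}F_{\mu\nu}F^{\mu\nu}+\bar v^\mu v_\mu-U\Big). \label{action}
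\end{equation}
Here $\kappa\neq0$ is the gravitational coupling and $h$ is the gauge coupling. No result below depends on the signs of $\kappa$ and $q$. The spinors of \cite{SL} enter the action quadratically, so every solution of (\ref{action}) solves the full model with $\psi=0$.

We use the complex form throughout. For $A=0$, up to a divergence,
\[
\bar v^\mu v_\mu\simeq-\tfrac12(\nabla_\rho T_{\mu\nu})^2+2(\nabla^\mu T_{\mu\nu})^2
-R_{\mu\sigma}T^{\mu\nu}T^\sigma{}_\nu+\tfrac12R_{\mu\nu\rho\sigma}T^{\mu\nu}T^{\rho\sigma},
\]
as follows from equation (7) of \cite{Sh}. The curvature terms are absent from the real form of the action written in \cite{SL}.

Let $G=d_Av$. Varying $\bar\vp$ and $A$ gives
\begin{align}
G^-&=N,& N&=-\tfrac q4(\vp\cdot\vp)\,\bar\vp, \label{tensor}\\
\nabla^\mu F_{\mu\nu}&=-h^2J_\nu,& J_\nu&=2\,\im(\vp_{\nu\rho}\bar v^\rho). \label{maxwell}
\end{align}
Equation (\ref{tensor}) implies $\nabla^\nu J_\nu=2\,\im(\bar v^\mu v_\mu+\vp\cdot\bar N)=0$, because $\vp\cdot\bar N=-2U$. It does not prescribe the other half of $G$, which we call
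\[
B=G^+ .
\]

The data for (\ref{tensor}) on a spacelike hypersurface $\Sigma$ are the pull-backs of $\vp$ and $v$. They determine the normal component of $v$, since the normal component of $D^\mu\vp_{\mu\nu}$ contains only tangential derivatives.

\begin{proposition}
Fix a smooth $A$ and a globally hyperbolic metric, and let $N$ be any smooth anti-self-dual function of $x$ and $\vp$. Smooth data on a spacelike Cauchy surface $\Sigma$ determine a unique solution of $G^-=N$ near $\Sigma$. It depends continuously on the data, and signals propagate within the light cones.
\end{proposition}

\noindent\emph{Proof.} Regard $v$ as independent, and consider
\begin{gather}
D^\mu\vp_{\mu\nu}+D_\nu f_1=v_\nu, \label{r1}\\
(d_Av)^-=N,\qquad D^\mu v_\mu=iF\cdot\vp. \label{r2}
\end{gather}
By Section 2 this system is semilinear and symmetric hyperbolic, so it has the stated properties \cite{Ka}. By (\ref{comm}), each solution of $G^-=N$ solves it with $f_1=0$.

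Conversely, take $f_1=0$ on $\Sigma$ and choose the normal component of $v$ as above. The normal component of (\ref{r1}) shows that the normal derivative of $f_1$ vanishes on $\Sigma$. The divergence of (\ref{r1}), with (\ref{comm}) and (\ref{r2}), gives $D^\mu D_\mu f_1=0$. Hence $f_1=0$. \hfill$\square$

\medskip
Masses and couplings to the background curvature only change $N$. The proposition therefore also covers the Weyl invariant action of \cite{Sh}.

\section{Conserved energy-momentum tensor}

We now vary the metric. The self-duality condition involves the metric, so $\vp_{\mu\nu}$ cannot be held fixed. This point is familiar in twisted field theories; see for example \cite{AL}. For $\delta g_{\mu\nu}=k_{\mu\nu}$, with trace $k$, we hold the frame components of $\vp$ fixed:
\[
\delta\vp_{\mu\nu}=\tfrac12(k_\mu{}^\rho\vp_{\rho\nu}+k_\nu{}^\rho\vp_{\mu\rho}).
\]
This preserves self-duality and $U$. Any other admissible choice differs from it by a self-dual variation, which does not contribute when (\ref{tensor}) holds.

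Write $v_\nu=D^\mu(i\tilde\vp)_{\mu\nu}$. Then $\sqrt{-g}\,v^\mu$ is a constant multiple of the vector density dual to $d_A\vp$, and has no explicit dependence on the metric. After one integration by parts, the variation of the last two terms of (\ref{action}) is
\[
\int\!\sqrt{-g}\,d^4x\Big[k^{\mu\nu}\re(\bar v_\mu v_\nu)-\tfrac12k(\bar v^\rho v_\rho+U)-2\,\re\,\bar G\cdot(\delta\vp^+-\delta\vp^-)\Big].
\]
By (\ref{alg}), $\delta\vp^+=\frac14k\vp$. On solutions of (\ref{tensor}) we then have
\[
\bar G\cdot\delta\vp^+=-\tfrac12kU,\qquad
\bar G\cdot\delta\vp^-=\tfrac12k^{\mu\nu}\bar B_{\mu\rho}\vp_\nu{}^\rho .
\]
The Einstein equations are therefore
\begin{equation}
R_{\mu\nu}-\tfrac12g_{\mu\nu}R=\kappa\,\Theta_{\mu\nu},\qquad
\Theta_{\mu\nu}=\Theta^\vp_{\mu\nu}+\frac1{h^2}\Big(F_{\mu\rho}F_\nu{}^\rho-\tfrac12g_{\mu\nu}F\cdot F\Big), \label{einstein}
\end{equation}
with
\begin{equation}
\Theta^\vp_{\mu\nu}=2\,\re\big(\bar v_\mu v_\nu+\bar B_{\mu\rho}\vp_\nu{}^\rho\big)-g_{\mu\nu}(\bar v^\rho v_\rho-U). \label{theta}
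\end{equation}
Their trace is
\begin{equation}
R=\kappa(2\bar v^\rho v_\rho-4U). \label{trace}
\end{equation}

Let us verify the conservation law directly. From (\ref{div}),
\[
\nabla^\mu\Theta^\vp_{\mu\nu}=2\,\re\big[(D^\mu v_\mu)\bar v_\nu+\bar v^\mu(G-B)_{\mu\nu}+(D^\mu\bar B_{\mu\rho})\vp_\nu{}^\rho\big]+\nabla_\nu U .
\]
Insert $G-B=N$ and, from (\ref{comm}),
\begin{equation}
D^\mu v_\mu=iF\cdot\vp,\qquad D^\mu B_{\mu\nu}=D^\mu N_{\mu\nu}-\tilde F_{\nu\rho}v^\rho. \label{Beq}
\end{equation}
Equation (\ref{alg}) gives
\[
(D^\mu\bar N_{\mu\rho})\vp_\nu{}^\rho=-\tfrac q8(\vp\cdot\vp)D_\nu(\bar\vp\cdot\bar\vp)-v^\mu\bar N_{\mu\nu},
\]
so all terms proportional to $q$ cancel. It also gives $\tilde F_{\sigma\rho}\vp_\nu{}^\rho=i\vp_{\sigma\rho}F_\nu{}^\rho-ig_{\sigma\nu}F\cdot\vp$. What remains is
\begin{equation}
\nabla^\mu\Theta^\vp_{\mu\nu}=F_{\nu\rho}J^\rho. \label{cons}
\end{equation}
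Thus (\ref{tensor}) and (\ref{maxwell}) imply $\nabla^\mu\Theta_{\mu\nu}=0$.

The term containing $B$ cannot be omitted. For $q=0$ and $A=0$, the tensor of \cite{SL} is quadratic in $d\vp$ and has the form $c_1\re(\bar v_\mu v_\nu)+c_2g_{\mu\nu}\bar v^\rho v_\rho$. In flat space its divergence is $\re\,\bar v^\mu(c_1\partial_\mu v_\nu+2c_2\partial_\nu v_\mu)$. Any affine $v$ whose gradient is symmetric and traceless, or self-dual, solves (\ref{r2}). It comes from a local solution $\vp$, obtained by solving (\ref{r1}). Conservation in the two cases requires $c_1+2c_2=0$ and $c_1-2c_2=0$. So no nonzero tensor of that form is conserved.

\section{Cauchy problem with dynamical gravity}

In this section we prove the two existence theorems. We take $\Sigma=\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$. A data set $d$ consists of the induced metric, the second fundamental form, the electric field, and the pull-backs of $A$, $\vp$ and $v$. These determine $B$ on $\Sigma$, because $B$ is self-dual and has the pull-back of $d_Av-N$. The data must satisfy the constraints, which are the normal components of (\ref{maxwell}) and (\ref{einstein}).

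We call the problem \emph{well posed} if two conditions hold. First, each smooth data set has a globally hyperbolic development into which all others embed, up to gauge transformations. Second, if data converge in $C^\infty$, these developments converge in $C^\infty$, in suitable coordinates and gauge, on a common neighbourhood of $\Sigma$.

To measure the distance from the flat vacuum we subtract $\delta_{ij}$ from the induced metric and use the Gevrey norms
\[
\|d\|^2_{\sigma,\theta}=\sum_{k\in\mathbb Z^3}\langle k\rangle^{12}e^{2\theta\langle k\rangle^{1/\sigma}}|\hat d(k)|^2,\qquad\langle k\rangle=(1+|k|^2)^{1/2}.
\]

\begin{theorem}
For $q=0$ the Cauchy problem for (\ref{tensor}), (\ref{maxwell}) and (\ref{einstein}) is well posed.
\end{theorem}

\begin{theorem}
For every $q$ and every $\theta>0$ there are $t_*,\delta,C>0$ such that each data set with $\|d\|_{3,\theta}<\delta$ has a smooth development on $[0,t_*]\times\mathbb T^3$. On it, the deviation of $g$ from the flat metric and the fields $\partial g,A,F,\vp,v,B$ are bounded by $C\|d\|_{3,\theta}$.
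\end{theorem}

Both proofs use the same reduced system. We treat $v$ and $B$ as independent fields, so that $\Theta$ and $J$ contain no derivatives of $\vp$, $v$ or $B$. Put $\ell=g^{\mu\nu}\partial_\mu A_\nu$ and $\Gamma_\nu=g_{\nu\lambda}g^{\rho\sigma}\Gamma^\lambda_{\rho\sigma}$. To (\ref{r1}) and (\ref{r2}) we add
\begin{gather}
D^\mu B_{\mu\nu}+D_\nu f_2=D^\mu N_{\mu\nu}-\tilde F_{\nu\rho}v^\rho, \label{r3}\\
\nabla^\mu F_{\mu\nu}+\partial_\nu\ell=-h^2J_\nu, \label{r4}\\
R_{\mu\nu}-\nabla_{(\mu}\Gamma_{\nu)}=\kappa\big(\Theta_{\mu\nu}-\tfrac12g_{\mu\nu}\Theta^\rho{}_\rho\big). \label{r5}
\end{gather}
The last two are wave equations for the components of $A$ and $g$. On $\Sigma$ we choose unit lapse, zero shift and $A_t=f_1=f_2=0$. We fix $\partial_tA_t$ and $\partial_tg_{t\mu}$ by $\ell=\Gamma_\nu=0$.

Every smooth solution of the reduced system with such data solves the original equations. This follows in four steps.
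\begin{enumerate}
\item The proof of Proposition 1 gives $f_1=0$, so (\ref{tensor}) holds.
\item By (\ref{comm}) and (\ref{r3}), the first operator in (\ref{ops}) annihilates $(B-G^+,f_2)$. This pair vanishes on $\Sigma$, so $B=G^+$ and $f_2=0$.
\item Since $J$ is conserved, (\ref{r4}) gives $\Box\ell=0$. The Gauss constraint gives $\partial_t\ell=0$ on $\Sigma$. Hence $\ell=0$.
\item Now $\Theta$ is conserved, and the Bianchi identity gives a homogeneous linear wave equation for $\Gamma_\nu$. The Einstein constraints give $\partial_t\Gamma_\nu=0$ on $\Sigma$. Hence $\Gamma_\nu=0$.
\end{enumerate}
Conversely, any solution can be brought to the gauge $\ell=\Gamma_\nu=0$ near $\Sigma$ by solving linear wave equations. It then solves the reduced system, by (\ref{Beq}).

Let $e_a$ be the Gram-Schmidt frame of the coordinates, with the $e_i$ tangent to the slices. We use frame components for $\vp$, $v$ and $B$. We make the standard first order reduction of the wave equations, with $e_ag$ and $e_aA$ as new unknowns. Group the real components as
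\[
u_1=(g-g_{\rm flat},\,e_ag,\,A,\,e_aA,\,v),\qquad u_2=(\vp,f_1),\qquad u_3=(B,f_2).
\]
Each block has principal part $e_0$ plus constant symmetric matrices times the $e_i$. We remove $\partial_t\vp$ from the right side of (\ref{r3}) by using (\ref{r1}). The system becomes
\begin{equation}
\partial_tu_j+M_j^i(g)\,\partial_iu_j=S_j,\qquad j=1,2,3, \label{sys}
\end{equation}
with symmetric matrices $M^i_j$ and
\begin{equation}
S_1=S_1(u),\qquad S_2=S_2(u_1,u_2),\qquad S_3=S_3'(u)+q\,C^i(u_1,u_2)\,\partial_iu_2. \label{sources}
\end{equation}
All these functions are real-analytic, and the $S_j$ vanish at $u=0$.

\medskip\noindent\emph{Proof of Theorem 1.} For $q=0$, (\ref{sys}) is a quasilinear symmetric hyperbolic system. Such a system has a unique local solution for data in $H^s$, $s>5/2$. The solution depends continuously on the data and is smooth if they are \cite{Ka}. With the equivalence just proved, this gives local existence, local geometric uniqueness and continuous dependence. The maximal development follows from the first two by the argument of Choquet-Bruhat and Geroch \cite{CG}. \hfill$\square$

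\medskip\noindent\emph{Proof of Theorem 2.} We use energy estimates with a decreasing Gevrey radius, as in \cite{LO}. The derivative lost in (\ref{sources}) will be shared equally among the three blocks.

For $0\le\vartheta\le\theta$ let $W_s$ be the Fourier multiplier with symbol $\omega_s(k)=\langle k\rangle^se^{\vartheta\langle k\rangle^{1/3}}$, and put $\|y\|_s=\|W_sy\|_{L^2}$. For $2\le s\le6$, with constants independent of $\vartheta$,
\begin{gather*}
\omega_s(k+l)\le C\big[\omega_s(k)\omega_0(l)+\omega_0(k)\omega_s(l)\big],\\
\langle k+l\rangle^{-1/6}\,|\omega_s(k+l)-\omega_s(l)|\,|l|\le C\big[\omega_1(k)\omega_{s+1/6}(l)+\omega_{s-1/6}(k)\omega_1(l)\big].
\end{gather*}
The first inequality follows from the subadditivity of $\langle k\rangle^{1/3}$. For the second, use the mean value theorem and $|\nabla\omega_s|\le C\omega_{s-2/3}$ when $|k|\le|l|/2$. When $|k|>|l|/2$, estimate the two terms of the difference separately. Young's inequality then gives
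\begin{align}
\|y_1y_2\|_s&\le C\big(\|y_1\|_s\|y_2\|_2+\|y_1\|_2\|y_2\|_s\big), \label{prod}\\
\|[W_s,y_1]\partial_iy_2\|_{H^{-1/6}}&\le C\big(\|y_1\|_3\|y_2\|_{s+1/6}+\|y_1\|_{s-1/6}\|y_2\|_3\big). \label{commest}
\end{align}
Summing a power series with (\ref{prod}), we get $\|\Phi(y)\|_s\le C\|y\|_s$ whenever $\Phi$ is analytic, $\Phi(0)=0$ and $\|y\|_2$ is small.

Choose
\[
(s_1,s_2,s_3)=\big(5,\ 5+\tfrac13,\ 5-\tfrac13\big),\qquad |u|_p^2=\sum_j\|u_j\|^2_{s_j+p}.
\]
While $|u|_0$ is small, (\ref{sources}) gives $\|S_j\|_{s_j-1/6}\le C|u|_{1/6}$. Indeed, the critical dependences are those of $S_1$ on $u_3$, of $S_2$ on $u_1$ and of $S_3$ on $\partial_iu_2$, and
\[
s_1-\tfrac16=s_3+\tfrac16,\qquad s_2-\tfrac16=s_1+\tfrac16,\qquad s_3-\tfrac16+1=s_2+\tfrac16 .
\]
By (\ref{commest}), $\|[W_{s_j},M^i_j]\partial_iu_j\|_{H^{-1/6}}\le C|u|_{1/6}$ as well.

Take $\vartheta=\theta-c_*t$. Apply $W_{s_j}$ to (\ref{sys}), pair with $W_{s_j}u_j$ and use the symmetry of $M^i_j$. We obtain
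\[
\tfrac12\tfrac{d}{dt}|u|_0^2\le(C-c_*)|u|^2_{1/6},
\]
with $C$ independent of $c_*$. For $c_*=C$, the norm $|u|_0$ does not increase up to $t_*=\theta/(2c_*)$. Initially $|u|_0\le C\|d\|_{3,\theta}$, since $u$ is an analytic function of the data and their first derivatives.

The estimate holds uniformly for the Fourier-Galerkin approximations of (\ref{sys}), because the projections are self-adjoint and commute with $W_s$. By the Arzel\`a-Ascoli theorem a subsequence converges to a smooth solution with the same bound. \hfill$\square$

\section{Instability of the self-gravitating $\lambda\vp^4$ theory}

We now show that for $q\ne0$ the loss of a derivative in (\ref{sources}) belongs to the theory, whatever formulation is used.

\begin{theorem}
Let $q\neq0$. There is a sequence of real-analytic solutions of (\ref{tensor}), (\ref{maxwell}) and (\ref{einstein}), each with two Cauchy surfaces $\Sigma_j,\Sigma_j'\cong\mathbb T^3$, such that:
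\begin{enumerate}
\item the data $d_j$ on $\Sigma_j$ satisfy $\|d_j\|_{\sigma,\theta}\to0$ for all $\sigma>3$ and $\theta>0$, and so tend to the flat vacuum in $C^\infty$;
\item the geodesics normal to $\Sigma_j$ reach $\Sigma_j'$ within proper time $1/j$;
\item $|R|\ge j$ everywhere on $\Sigma_j'$.
\end{enumerate}
In particular, the Cauchy problem is not well posed.
\end{theorem}

The proof reduces the equations to ordinary differential equations for a circularly polarized wave. We then construct an unstable solution with bounds uniform in the wave number.

\subsection*{Equations with two translational symmetries}

Put $x^\pm=t\pm z$, $\partial_\pm=\frac12(\partial_t\pm\partial_z)$ and $\zeta=x+iy$. Consider
\begin{gather*}
g=-e^{2\Omega}dx^+dx^-+r|m|^2,\qquad m=\frac{d\zeta+w\,d\bar\zeta}{\sqrt{1-|w|^2}},\\
\vp=\alpha\,dx^-\wedge m+\beta\,dx^+\wedge\bar m,\qquad A=A_z(t)\,dz .
\end{gather*}
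The real functions $\Omega,r$ and the complex functions $w,\alpha,\beta$ depend on $t$ and $z$. We orient space-time so that $\vp$ is self-dual. Then
\[
dm=iQ\wedge m+P\wedge\bar m,\qquad P=\frac{dw}{1-|w|^2},\qquad Q=\im(w\bar P),\qquad dP=2iQ\wedge P .
\]

Since $v$ is dual to $d_A\vp$, we can write
\[
v=-2(\xi m+\eta\bar m),\qquad d_A\vp=e^{2\Omega}dx^+\wedge dx^-\wedge(\xi m-\eta\bar m).
\]
Let $\cD$ denote $d+i(Q-A)$ on $\alpha$ and $\xi$, $d-i(Q+A)$ on $\beta$ and $\eta$, and $d-2iQ$ on $P_\pm$. We extend it by conjugation and the Leibniz rule. Computing $d_A\vp$ gives
\begin{equation}
\cD_+\alpha=\bar P_-\beta+e^{2\Omega}\xi,\qquad\cD_-\beta=P_+\alpha+e^{2\Omega}\eta. \label{e1}
\end{equation}
With $Z=e^{-2\Omega}/r$ we also have
\[
G=-2\big[(\cD\xi+\bar P\eta)\wedge m+(\cD\eta+P\xi)\wedge\bar m\big],\qquad\vp\cdot\vp=-8Z\alpha\beta .
\]
Hence (\ref{tensor}) is
\begin{equation}
\cD_+\xi+\bar P_+\eta=-qZ\alpha|\beta|^2,\qquad\cD_-\eta+P_-\xi=-qZ|\alpha|^2\beta, \label{e2}
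\end{equation}
and $B=-2(B_1dx^-\wedge m+B_2dx^+\wedge\bar m)$ with
\[
B_1=\cD_-\xi+\bar P_-\eta,\qquad B_2=\cD_+\eta+P_+\xi .
\]

The current has components $J_-=-(8/r)\im(\alpha\bar\xi)$ and $J_+=-(8/r)\im(\beta\bar\eta)$. With $E=e^{-2\Omega}\partial_tA_z$, the $z$ component of (\ref{maxwell}) is
\begin{equation}
\partial_t(rE)=8h^2\,\im(\alpha\bar\xi-\beta\bar\eta). \label{e3}
\end{equation}
Its $x$ and $y$ components hold trivially.

Next, $U=8qZ^2|\alpha\beta|^2$. Define
\[
p_1=\frac8r(|\xi|^2+|\eta|^2)-U+\frac{E^2}{2h^2},\qquad p_2=U+\frac{E^2}{2h^2}.
\]
By (\ref{theta}), $\Theta_{+-}=-p_1g_{+-}$, and the part of $\Theta$ along the $(x,y)$ plane is
\[
p_2\,r|m|^2+\Big\{\big[8\bar\xi\eta+4e^{-2\Omega}(\bar\alpha B_2+\beta\bar B_1)\big]\bar m^2+\mathrm{c.c.}\Big\}.
\]
The corresponding part of the Ricci tensor is
\[
2e^{-2\Omega}(\partial_+\partial_-r)|m|^2+e^{-2\Omega}\Big\{\big[\cD_+(rP_-)+\cD_-(rP_+)\big]\bar m^2+\mathrm{c.c.}\Big\},
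\]
and
\[
R_{+-}=-2\partial_+\partial_-\Omega-\partial_+\partial_-\ln r-\tfrac12\partial_+\ln r\,\partial_-\ln r-2\,\re(P_+\bar P_-).
\]
In both tensors, the components mixing $(t,z)$ with $(x,y)$ vanish. Apart from their $++$ and $--$ components, the Einstein equations are thus
\begin{gather}
\partial_+\partial_-r=\tfrac\kappa2re^{2\Omega}p_1,\qquad R_{+-}=\tfrac\kappa2e^{2\Omega}p_2, \label{e4}\\
\cD_+(rP_-)+\cD_-(rP_+)=4\kappa\big(2e^{2\Omega}\bar\xi\eta+\bar\alpha B_2+\beta\bar B_1\big). \label{e5}
\end{gather}

We remove $B_2$ from (\ref{e5}) by introducing
\[
\chi=rP_--2\kappa\bar\alpha\eta .
\]
We have $\cD_+P_-=\cD_-P_+$ and, by (\ref{e1}),
\[
\cD_+(\bar\alpha\eta)=(P_-\bar\beta+e^{2\Omega}\bar\xi)\eta+\bar\alpha(B_2-P_+\xi).
\]
So (\ref{e5}) is equivalent to
\begin{equation}
\cD_+\chi=\tfrac12(P_-\partial_+r-P_+\partial_-r)+2\kappa\big(e^{2\Omega}\bar\xi\eta+\beta\bar B_1-P_-\bar\beta\eta+\bar\alpha\xi P_+\big). \label{e6}
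\end{equation}

For any constant $a>0$, flat space with $A=0$ and $\vp=a\,dx^-\wedge d\zeta$ solves all the field equations, because $v$ and $\vp\cdot\vp$ vanish. This will be our background. Below, constants may depend on $a,q,\kappa$ and $h$, but not on the wave number.

\subsection*{Circularly polarized waves}

Let $n$ be a large integer and put $\ep=n^{-1/3}$ and $\tau=2t/\ep$. A prime denotes $d/d\tau$. Take $\alpha,r,\Omega,A_z$ and all hatted quantities to be functions of $\tau$, with
\begin{gather*}
(w,\beta,\eta,\chi,P_-,P_+)=e^{inx^+}\big(\ep\hat w,\ \ep^{-1}\hat\beta,\ \hat\eta,\ \hat\chi,\ \hat P_-,\ \ep^{-2}\hat P_+\big),\\
\xi=\ep^{-1}\hat\xi,\qquad Q_\pm=\ep^{-1}\hat Q_\pm,\qquad B_1=\ep^{-2}\hat B_1,\qquad rE=2\ep^{-1}\hat E .
\end{gather*}
The definitions of $\chi$, $P$ and $Q$ give
\begin{gather*}
\hat P_-=\frac{\hat\chi+2\kappa\bar\alpha\hat\eta}r,\qquad\hat P_+=\frac{i\hat w}{1-\ep^2|\hat w|^2}+\ep^2\hat P_-,\\
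\hat Q_+=\im(\hat w\hb P_+),\qquad\hat Q_-=\ep^2\,\im(\hat w\hb P_-).
\end{gather*}
Put $\nu_\pm=\hat Q_\pm-\frac12\ep A_z$. The phases cancel in (\ref{e1})--(\ref{e4}) and (\ref{e6}), and we obtain
\begin{equation}
\begin{aligned}
\hat w'&=(1-\ep^2|\hat w|^2)\hat P_-,\\
\hat\beta'&=i\nu_-\hat\beta+\hat P_+\alpha+\ep^2e^{2\Omega}\hat\eta,\\
\hat\eta'&=i\nu_-\hat\eta-\hat P_-\hat\xi-qZ|\alpha|^2\hat\beta,\\
\ep^2\hat\chi'&=-i\hat\chi+2i\ep^2\hat Q_+\hat\chi+\tfrac12r'(\ep^2\hat P_--\hat P_+)\\
&\quad+2\kappa\big(\ep^2e^{2\Omega}\hb\xi\hat\eta+\hat\beta\hb B_1-\ep^2\hat P_-\hb\beta\hat\eta+\bar\alpha\hat\xi\hat P_+\big),\\
\alpha'&=-i\nu_+\alpha+\hb P_-\hat\beta+e^{2\Omega}\hat\xi,\\
\hat\xi'&=-i\nu_+\hat\xi-\hb P_+\hat\eta-qZ\alpha|\hat\beta|^2,\\
A_z'&=e^{2\Omega}\hat E/r,\qquad\hat E'=2h^2\ep\,\im(\alpha\hb\xi-\hat\beta\hb\eta),\\
r''&=\tfrac\kappa2re^{2\Omega}\ep^2p_1,\\
2\Omega''&=-(\ln r)''-\tfrac12(r'/r)^2-2\,\re(\hat P_+\hb P_-)-\tfrac\kappa2e^{2\Omega}\ep^2p_2 .
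\end{aligned}\label{ode}
\end{equation}
Here $\hat B_1=\hat\xi'+i(\hat Q_-+\frac12\ep A_z)\hat\xi+\ep^2\hb P_-\hat\eta$. On the right sides, $\hat\xi'$ and $r''$ are replaced by their own equations. The quantities $\ep^2p_1$ and $\ep^2p_2$ contain no negative powers of $\ep$ and vanish to second order at the background.

Let $Y$ be the real vector formed from $\hat w,\hat\beta,\hat\eta,\hat\chi$ and $\alpha-a,\hat\xi,A_z,\hat E,r-1,r',\Omega,\Omega'$. Then (\ref{ode}) has the form
\[
I_\ep Y'=L_\ep Y+\mathcal Q_\ep(Y).
\]
The diagonal matrix $I_\ep$ equals $\ep^2$ on $\hat\chi$ and $1$ on the other components. The function $\mathcal Q_\ep$ is jointly analytic near $Y=0$, $\ep=0$, and vanishes to second order in $Y$.

The matrix $L_\ep$ has two diagonal blocks. The block acting on $\alpha-a,\dots,\Omega'$ is nilpotent. The other gives
\[
\hat w'=\hat\chi+2\kappa a\hat\eta,\quad
\hat\beta'=ia\hat w+\ep^2\big[a\hat\chi+(1+2\kappa a^2)\hat\eta\big],\quad
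\hat\eta'=-qa^2\hat\beta,\quad\ep^2\hat\chi'=-i\hat\chi .
\]
Its solutions with $\hat\chi=0$ and time dependence $e^{\Lambda\tau}$ satisfy
\begin{equation}
\Lambda^3+\ep^2qa^2(1+2\kappa a^2)\Lambda+2i\kappa qa^4=0. \label{disp}
\end{equation}
At $\ep=0$ one root has argument $\pm\pi/6$, and the other two have nonpositive real part. From now on $\Lambda$ denotes the continuation of the first root. For small $\ep$ it has the largest real part of the three, and $|\arg\Lambda|\le\pi/4$. Its growth rate in $t$ is
\begin{equation}
\gamma_n=\frac{2\,\re\Lambda}\ep\sim\sqrt3\,\big(2|\kappa q|a^4n\big)^{1/3}. \label{rate}
\end{equation}

\subsection*{The nonlinear solution}

We use Lyapunov's expansion in exponentials. Look for
\[
Y=\sum_{k+l\ge1}Y_{kl}\,e^{(k\Lambda+l\bar\Lambda)\tau},\qquad k,l\ge0,\qquad Y_{lk}=\bar Y_{kl},
\]
with the norm $\|Y\|=\sum|Y_{kl}|$, which is submultiplicative on scalar series. Let $Y^{(1)}$, the terms with $k+l=1$, be the linear mode with $\hat\beta=\delta e^{\Lambda\tau}$. The other coefficients must solve
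\begin{equation}
Y_{kl}=(\lambda I_\ep-L_\ep)^{-1}\,[\mathcal Q_\ep(Y)]_{kl},\qquad\lambda=k\Lambda+l\bar\Lambda,\quad k+l\ge2. \label{fix}
\end{equation}

These inverses are bounded uniformly in $k,l$ and small $\ep$. To see this, note that the linear system is triangular, with the equation for $\hat\chi$ solved first. On that block the eigenvalues are $\ep^2\lambda\pm i$, of modulus at least $1/\sqrt2$ because $|\arg\lambda|\le\pi/4$. The remaining block of $L_\ep$ is bounded, and its eigenvalues have real part at most $\re\Lambda$, whereas $\re\lambda\ge2\,\re\Lambda$. Cramer's rule gives the bound for bounded $\lambda$, and the Neumann series gives it for large $\lambda$.

Analyticity gives $\|\mathcal Q_\ep(Y)-\mathcal Q_\ep(Y^*)\|\le C(\|Y\|+\|Y^*\|)\|Y-Y^*\|$ for small $Y$ and $Y^*$. Thus (\ref{fix}) is a contraction on the ball $\|Y-Y^{(1)}\|\le\delta$, for a small $\delta$ independent of $n$. We obtain a real-analytic solution of (\ref{ode}) on $\tau<0$ with
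\begin{equation}
Y=Y^{(1)}+O(\Delta^2),\qquad\Delta=\delta e^{\tau\,\re\Lambda}, \label{asym}
\end{equation}
uniformly in $n$. It tends to the background, with all derivatives, as $\tau\to-\infty$.

It remains to verify the constraints. The tensor equation holds, so $\nabla^\mu J_\mu=0$, which here reads $\partial_t(rJ_t)=0$. Letting $t\to-\infty$ gives $J_t=0$. This is the remaining Maxwell equation.

Therefore $\Theta$ is conserved, and so is $\mathcal C_{\mu\nu}=R_{\mu\nu}-\frac12g_{\mu\nu}R-\kappa\Theta_{\mu\nu}$. By (\ref{e4}) and (\ref{e5}), only $\mathcal C_{++}$ and $\mathcal C_{--}$ can be nonzero. Conservation then reads $\partial_\mp(r\,\mathcal C_{\pm\pm})=0$. Both components tend uniformly to zero as $t\to-\infty$, so they vanish. We have an exact solution of all the field equations.

\subsection*{End of the proof}

By (\ref{asym}), $|\hat\beta|=\Delta+O(\Delta^2)$ and $\hat\eta=O(\Delta)$, while $\hat\xi$, $\alpha-a$, $r-1$ and $\Omega$ are $O(\Delta^2)$. Equation (\ref{trace}) gives
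\[
R=-32\,\kappa qa^2\,n^{2/3}\Delta^2\,\big[1+O(\Delta)+O(\ep^2)\big].
\]
Fix a small value of $\Delta$, independent of $n$, and let $t_n$ be the time at which it is reached. On the slice $t=t_n$ we have $|R|\ge c\,n^{2/3}$ with $c>0$.

Take the data on the slice $t=t_n-1/\ln n$. The lapse depends only on $t$, so the $t$-lines are the normal geodesics. The proper time between the two slices is at most $2/\ln n$.

The data differ from those of the background by trigonometric polynomials in $z$ with frequencies $0$ and $\pm n$. Their coefficients are at most $Cn\,e^{-\gamma_n/\ln n}$. The norm $\|\cdot\|_{\sigma,\theta}$ of this difference is therefore at most
\[
Cn^7\exp\big(\theta\langle n\rangle^{1/\sigma}-\gamma_n/\ln n\big).
\]
By (\ref{rate}), this tends to zero as $n\to\infty$ whenever $\sigma>3$.

Now take $a=1/j$. Choose $n$ so large that $2/\ln n\le1/j$, that $c\,n^{2/3}\ge j$, and that the last bound is at most $1/j$ for $\sigma=3+1/j$ and $\theta=j$. The background data have norm at most $Ce^\theta/j$. This proves the three assertions.

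If the problem were well posed, these solutions would embed in developments that converge to flat space on a fixed neighbourhood of the initial slice. Their scalar curvature on $\Sigma'_j$ would then tend to zero, contradicting the third assertion. \hfill$\square$

\section{Conclusion}

We have obtained the conserved energy-momentum tensor (\ref{theta}) of the Avdeev-Chizhov field and used it to settle the Cauchy problem for the action (\ref{action}). The quartic interaction is well posed in a fixed metric, and gravity is well posed without the quartic interaction. Together they are ill posed, already at the flat vacuum, and the threshold is the Gevrey index $3$.

Theorem 3 applies to the full model of \cite{SL}, spinors included. The existence results concern its bosonic sector. We have not treated non-minimal curvature couplings with a dynamical metric, such as the Weyl invariant one. Our results also do not exclude using the model as an effective theory with a cutoff on $n$. In that case (\ref{rate}) gives the growth rate of the short unstable waves.

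\end{document}
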